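\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sg}{\mathsf S}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}

\title{Contact tracing with delays, recovery and limited depth:\\ threshold, strong law and epidemic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an epidemic in which an identified case notifies its infector and its infectees, who may be identified in turn. Infectivity, recovery and detection depend on the age of infection and vary between individuals. Notifications may be delayed, lost, or stopped after a given number of steps. The infected individuals do not form a branching process, and the model is not monotone. We construct a compact next-generation operator and prove that survival is possible exactly when its spectral radius exceeds one. On survival, the epidemic obeys a strong law of large numbers with an exponential rate determined by this operator. In a large finite population, the epidemic started from one case follows a deterministic curve after a random time shift. We also obtain the limit of the final size, except in one borderline case. This settles the extensions of the growth-fragmentation-isolation process proposed by Bansaye, Gu and Yuan, including tracing up to a finite distance.
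\end{abstract}

\section{Introduction}

The classical stochastic theory of epidemics has three parts. A reproduction number decides whether a large outbreak is possible. A Malthusian exponent describes its early growth \cite{Nerman}. In a large finite population, the outbreak then follows the Kermack--McKendrick curve, up to a random delay \cite{BR}. All three rest on the independence of the infected individuals. Contact tracing removes this independence. A detected case can cause the isolation of its infector, and through the infector that of its siblings, so the offspring of an individual depends both on its descendants and on its ancestors. We refer to \cite{MKr} for a survey.

Rigorous results have mostly been obtained by finding groups of individuals which do branch. When tracing is instantaneous and of unlimited depth, these groups are the traceable clusters. This is the approach of Barlow \cite{Barlow}, Bertoin \cite{Bertoin}, Zhang and Britton \cite{ZB}, and Bansaye, Gu and Yuan \cite{BGY}. In the growth-fragmentation-isolation (GFI) process of \cite{BGY}, links are forgotten over time, and the splitting property of random recursive trees leads to a threshold theorem and a strong law. Sections~8.3 and~8.4 of \cite{BGY} ask for the same conclusions with recovery, age dependence, heterogeneity, richer tracing procedures and a finite tracing distance. Gu, Shen and Zhang \cite{GSZ} recently dispensed with the splitting property and allowed whole trees to be attached at a growth event. Their process remains Markovian, has no recovery, and isolates entire clusters at once. Delays are treated by Ball, Knock and O'Neill \cite{BKO1,BKO2} when only infectees are traced, and a discrete-generation model of finite depth is studied in \cite{BSMS}.

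For delayed tracing in both directions, the closest work is that of M\"uller and Koopmann \cite{MKo}, which extends M\"uller, Kretzschmar and Dietz \cite{MKD}. They derive exact recursions, generation by generation, for the probability of being infectious at a given age, and analyze them numerically and to first order in the tracing probability. Equations \eqref{eq:back} and \eqref{eq:mu} below are a general form of those recursions. What we add is the proof that they govern the random epidemic itself.

Less is known in a finite population. Zhang and Britton \cite{ZB} prove a law of large numbers for their Markovian model on bounded time intervals, starting from a positive fraction of infectives. They state the limit of the final size from a single case as a conjecture. In \cite{CTA} tracing enters through a mean-field rate, and in \cite{DFS} the chains of infection are described but tracing does not act on the epidemic.

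Here we establish all three parts of the classical theory for a general class of tracing rules. Two observations make this possible. First, only one notification across a given link can ever have an effect. The input which an individual receives from its infector can therefore be computed with its own subtree deleted, as in the message-passing approach to epidemics on networks \cite{KN}. This input will be its \emph{type}. Second, individuals who can still interact form clusters whose sizes have bounded moments, whatever the tracing rule. The first observation gives the means. The second controls both the fluctuations and the effect of the depletion of susceptibles, and it replaces the monotone couplings which are unavailable here.

\medskip
We now define the model. Fix a finite set $\Lambda$ of \emph{labels}; a label may record, for instance, how many tracing steps remain. A \emph{signal} is an element of
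\[
\Sg=\big((0,\infty)\times\Lambda\big)\cup\{\partial\},
\]
where $\partial$ means ``no signal''. The signal $y=(a,\ell)$ has age $|y|=a$, and $|\partial|=\infty$. For $s\ge0$ we put $y+s=(a+s,\ell)$. We put $y-s=(a-s,\ell)$ if $a>s$, and $y-s=\partial$ otherwise. Finally $\partial\pm s=\partial$.

Each infected individual has a random \emph{life} $\omega=(L,A,d,\beta,\psi)$, and the link to its infector carries two random maps $f,g:\Sg\to\Sg$. The three objects $\omega,f,g$ are independent, and the triples are i.i.d.\ over individuals. All maps are jointly measurable. The age of an individual is the time since its infection.
\begin{itemize}
\item \emph{Closing.} After the age $L\in(0,\infty)$ the individual plays no further role.
\item \emph{Identification.} The individual responds to the signals in $A\subset(0,L]\times\Lambda$, and $d\in A\cup\{\partial\}$ is its spontaneous detection. Its \emph{status} $Y$ is the earliest signal in $A$ among $d$ and the notifications it receives, and $Y=\partial$ if there is none. It is \emph{identified} at age $|Y|$.
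\item \emph{Infection.} At age $s$ it infects new individuals at rate $\beta(s,Y)$. We require $\beta(s,y)=0$ for $s>L$, and $\beta(s,y)=\beta(s,\partial)$ for $s\le|y|$. Isolation may thus be late or partial.
\item \emph{Tracing.} It issues the \emph{report} $\psi(Y)$, which either equals $\partial$ or satisfies $|Y|\le|\psi(Y)|\le L$. Suppose that $v$ infected $c$ at age $s$. A report $y$ of $v$ gives $c$ the forward notification $f_c(y-s)$. A report $y$ of $c$ gives $v$ the backward notification $g_c(y)+s$. We require $|f(y)|\ge|y|$ and $|g(y)|\ge |y|$.
\end{itemize}
Zero delays are allowed. At a given instant, backward notifications are propagated before forward ones. Among simultaneous signals, an individual gives priority to $d$, then to its infectees in order of infection, then to its infector. Throughout the paper we assume the following.
\begin{itemize}
\item[(H1)] $\beta\le B$ for a constant $B$.
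\item[(H2)] $\E[e^{2\eps_0L}]<\infty$ for some $\eps_0>0$.
\item[(H3)] Every forward notification can fail: $q(y):=\P[f(y)=\partial]>0$ for all $y\in\Sg$.
\end{itemize}
The epidemic starts from one individual infected at time $0$. Let $Z(t)$ be the number of individuals infected up to time $t$. We call $\{Z(\infty)=\infty\}$ \emph{survival}. In the version with \emph{population size $N$}, the count is denoted by $Z_N(t)$, and all infection rates at time $t$ are multiplied by the susceptible fraction $1-Z_N(t-)/N$.

We ask when tracing stops the epidemic, how fast the epidemic grows otherwise, and how many people it then reaches.

\section{Main results}

The answers are expressed through two equations. Let $Q$ be a probability measure on $\Sg$ and let $x\in\Sg$. Given a life $\omega$, let $(s_i,y_i)$, with $s_1<s_2<\cdots$, be a Poisson process of intensity $\beta(s,\partial)\,\d s\,Q(\d y)$. Let $Y^x$ be the earliest signal in $A$ among
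\begin{equation}\label{eq:Yx}
d,\quad y_1+s_1,\quad y_2+s_2,\quad\dots,\quad x,
\end{equation}
with ties broken in this order. The \emph{backward equation} is
\begin{equation}\label{eq:back}
Q=\text{the law of }g(\psi(Y^\partial)).
\end{equation}
It has a unique solution, which can be found by iteration (Lemma~\ref{lem:kernel}). With this $Q$, the \emph{forward kernel} and the \emph{next-generation operators} are
\begin{equation}\label{eq:mu}
\begin{split}
\mu(x;\d s,\d y)&=\E\big[\beta(s,Y^x)\,\one\{f(\psi(Y^x)-s)\in\d y\}\big]\,\d s,\\
K_\alpha(x,\d y)&=\int_0^\infty e^{-\alpha s}\mu(x;\d s,\d y).
\end{split}
\end{equation}
We set
\[
\rho(\alpha)=\lim_{n\to\infty}\big(K_\alpha^n\one(\partial)\big)^{1/n},\qquad R=\rho(0).
\]
By Proposition~\ref{prop:PF}, the limit exists and is the spectral radius of a Hilbert--Schmidt operator.

\begin{theorem}[Threshold]\label{thm:threshold}
The mean size of generation $n$ is $K_0^n\one(\partial)$.
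\begin{enumerate}
\item If $R<1$, then $\E[Z(\infty)]<\infty$.
\item If $R=1$, then $Z(\infty)<\infty$ a.s.\ and $\E[Z(\infty)]=\infty$.
\item If $R>1$, survival has positive probability. The equation $\rho(\lambda)=1$ has a unique solution $\lambda>0$, and $e^{-\lambda t}\E[Z(t)]$ has a finite positive limit.
\end{enumerate}
\end{theorem}

To describe the supercritical epidemic, let $\HH_v$ be the \emph{history} of $v$: the tree of its infected descendants, including $v$, with their lives, their statuses and their infection times relative to that of $v$. A \emph{characteristic} is a bounded measurable function $\chi(a,\HH)$ which vanishes for $a<0$. Writing $b_v$ for the infection time of $v$, put
\[
Z^\chi(t)=\sum_{v\text{ infected}}\chi(t-b_v,\HH_v).
\]
Examples are the numbers of infectious individuals, of isolated individuals, and of cases found at a given tracing depth. Under $\P_x$ the initial individual receives the notification $x$ from outside, so that $\P=\P_\partial$. Let $\pi$ be the probability measure with $\pi K_\lambda=\pi$ given by Proposition~\ref{prop:PF}, and set
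\[
\langle\chi\rangle=\int_0^\infty\lambda e^{-\lambda a}\int\E_x[\chi(a,\HH)]\,\pi(\d x)\,\d a,
\]
where $\HH$ is the history of the initial individual.

\begin{theorem}[Strong law of large numbers]\label{thm:LLN}
Assume $R>1$. There are a random variable $W\ge0$ and constants $C,\eps>0$ such that, for every characteristic $\chi$,
\[
\big\|e^{-\lambda t}Z^\chi(t)-\langle\chi\rangle W\big\|_{L^2}\le C\|\chi\|_\infty e^{-\eps t}.
\]
If $\chi$ is c\`adl\`ag in $a$, the convergence also holds almost surely. Moreover, $\{W>0\}=\{Z(\infty)=\infty\}$ a.s.
\end{theorem}

We turn to finite populations. An \emph{environment} is a measurable function $\sigma:\R\to[0,1]$; it multiplies all infection rates at time $t$ by $\sigma(t)$. For an individual infected at time $t$, the Poisson intensity in \eqref{eq:Yx} becomes $\sigma(t+s)\beta(s,\partial)\,\d s\,Q_{t+s}(\d y)$, and \eqref{eq:back} defines $Q_t$. Formula \eqref{eq:mu}, multiplied by $\sigma(t+s)$, then defines a kernel $\mu^\sigma_t$. If this individual starts the epidemic and receives $x$ from outside, the mean number infected up to time $T\ge t$ solves
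\begin{equation}\label{eq:m}
m^\sigma(t,T;x)=1+\int_{s\le T-t}\mu_t^\sigma(x;\d s,\d y)\,m^\sigma(t+s,T;y).
\end{equation}
We put $m^\sigma=0$ for $T<t$. When $1-\sigma(t)=O(e^{\lambda t})$ as $t\to-\infty$, Lemma~\ref{lem:Phi} shows that the limit
\[
\Phi_\sigma(T)=\lim_{t\to-\infty}e^{\lambda t}m^\sigma(t,T;\partial)/\E[W]
\]
exists. The equation $z=\Phi_{1-z}$ is the counterpart, with contact tracing, of the Kermack--McKendrick equation. In the next two theorems, $Z$ and all the $Z_N$ are coupled as in Section~\ref{sec:UHN}.

\begin{theorem}[Epidemic curve]\label{thm:curve}
Assume $R>1$. There is a unique measurable $z:\R\to[0,1]$ with $z(t)=O(e^{\lambda t})$ at $-\infty$ and $z=\Phi_{1-z}$. It is continuous and nondecreasing, and $z(t)\sim e^{\lambda t}$ at $-\infty$. With the convention $z(-\infty)=0$, for every $u\in\R$,
\begin{equation}\label{eq:curve}
\sup_{0\le t\le\lambda^{-1}\log N+u}\Big|\frac{Z_N(t)}N-z\Big(t-\frac1\lambda\log\frac NW\Big)\Big|\xrightarrow{N\to\infty}0\quad\text{in probability.}
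\end{equation}
\end{theorem}

Let $R(\kappa)$ be the value of $R$ when $\beta$ is replaced by $\kappa\beta$, and let $\kappa_\infty=1-z(\infty)$.

\begin{theorem}[Final size]\label{thm:final}
On $\{Z(\infty)<\infty\}$, a.s.\ $Z_N(\infty)=Z(\infty)$ for all large $N$. If $R>1$, then $R(\kappa_\infty)\le1$. If this inequality is strict, \eqref{eq:curve} holds with the supremum over all $t\ge0$, and
\[
Z_N(\infty)/N\xrightarrow{N\to\infty}z(\infty)\,\one\{Z(\infty)=\infty\}\quad\text{in probability.}
\]
\end{theorem}

The function $R(\kappa)$ need not be monotone. In Section~\ref{sec:nonmono} we give a model which tracing controls, but which becomes supercritical when all infection rates are halved. In particular, $Z_N$ cannot be bounded by $Z$.

Section~\ref{sec:pre} introduces types and clusters. Section~\ref{sec:mean} studies the operators $K_\alpha$ and the means. Theorem~\ref{thm:LLN} is proved in Section~\ref{sec:strong}, and Theorems~\ref{thm:curve} and~\ref{thm:final} in Section~\ref{sec:finite}. Section~\ref{sec:ex} contains examples, including finite-distance tracing, and Section~\ref{sec:disc} discusses what remains open. Constants $C,\eps>0$ may change from line to line.

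\section{Preliminaries}\label{sec:pre}

\subsection{Construction on the Ulam--Harris--Neveu tree}\label{sec:UHN}

Give each word $v\in\bigcup_{n\ge0}\{1,2,\dots\}^n$ independent marks $(\omega_v,f_v,g_v)$ and an independent Poisson process $\Pi_v$ of unit intensity on $(0,\infty)\times(0,B)\times(0,1)$. If $(s,p,p')$ is the $i$th point of $\Pi_v$ in the order of the first coordinate, the child $c=vi$ has birth time $b_c=b_v+s$. These \emph{potential} individuals form a Yule process of rate $B$. The number born by time $t$ has mean $e^{Bt}$ and second moment at most $2e^{2Bt}$.

The child $c$ is infected if $v$ is infected, $p\le\beta_v(s,Y_v)$ and $p'\le S(b_c)$. Here $S\equiv1$ for $Z$, $S(t)=1-Z_N(t-)/N$ for $Z_N$, and $S=\sigma$ in the environment $\sigma$.

We use three kinds of $\sigma$-fields.
\begin{itemize}
\item $\F_t$ is generated by the Poisson points and marks of the potential individuals born up to time $t$.
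\item $\G_c$ contains the same information at time $b_c$, except for the marks $(\omega_c,f_c,g_c)$.
\item $\OO_c\supset\G_c$ is generated by all $(\omega_v,f_v,g_v,\Pi_v)$ with $v$ outside the subtree rooted at $c$.
\end{itemize}

\subsection{Reduction to types}

Fix a deterministic environment. Let $\EE_c(x)$ be the epidemic driven by the subtree of $c$, started from $c$ alone at time $b_c$, in which $c$ receives $x$ from outside. Let $\EE^{-c}$ be the original epidemic with $c$ and its descendants deleted. Suppose that $c$ is born to $v$ at age $s$, and let $Y_v^{-c}$ be the status of $v$ in $\EE^{-c}$. We put
\[
\xi_c=\psi_v(Y_v^{-c})-s,\qquad X_c=f_c(\xi_c),
\]
and call $X_c$ the \emph{type} of $c$. Under $\P_x$ the root has type $x$. An individual of type $\partial$ is \emph{free}. Note that $X_c$ depends on the future, and need not be the notification that $c$ actually receives.

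\begin{lemma}[Cutting a link]\label{lem:cut}
The event that $c$ is infected, the time $b_c$ and the signal $\xi_c$ are $\OO_c$-measurable. On this event, $\HH_c$ is the history of $\EE_c(X_c)$, and the descendants of $c$ have the same types as in $\EE_c(X_c)$.
\end{lemma}

\begin{proof}
The epidemic agrees with $\EE^{-c}$ before $b_c$, which gives the first claim. Let $\tau$ be the time at which $c$ is identified in $\EE_c(\partial)$, and $\tau'$ the time at which $v$ is identified in $\EE^{-c}$. Nothing crosses the link $\{v,c\}$ before $\tau\wedge\tau'$. Until then the epidemic is the juxtaposition of $\EE^{-c}$ and $\EE_c(\partial)$.

If $\tau'<\tau$, then $v$ has status $Y_v^{-c}$ and $c$ receives exactly $X_c$. If $\tau\le\tau'$, then both the actual forward notification and $X_c$ arrive no earlier than $\tau$. By the priority rule, both are ignored. In each case the subtree of $c$ evolves as $\EE_c(X_c)$. The same argument applies after deleting a strict descendant $c'$ of $c$. This deletion does not change $X_c$, so the type of $c'$ is as claimed.
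\end{proof}

The proof is pathwise, so the lemma also holds for the individuals infected after a given time $t$, conditionally on the epidemic up to $t$.

\begin{lemma}\label{lem:kernel}
Equation \eqref{eq:back} has a unique solution. Under $\P_x$, the life and status of the root have the law of $(\omega,Y^x)$, and for measurable $\varphi\ge0$,
\begin{equation}\label{eq:mto}
\E_x\Big[\sum_{v\text{ infected, in generation }n}\varphi(b_v,X_v)\Big]=\int\mu^{*n}(x;\d t,\d y)\,\varphi(t,y).
\end{equation}
Here $*$ denotes convolution in time and composition in type. The corresponding statements hold in any environment, and so does \eqref{eq:m}.
\end{lemma}

\begin{proof}
Until the root is identified, it infects at rate $\beta(s,\partial)$, and its infectees $c$ generate the independent epidemics $\EE_c(\partial)$. Points later than its identification can only produce later signals. Hence the root has status \eqref{eq:Yx}, where $Q$ is the law of the backward notification sent by a free individual. This $Q$ solves \eqref{eq:back}.

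Let $\Delta(a)$ be the total variation norm of the difference of two measures $Q$, restricted to ages at most $a$. The two families of signals $y_i+s_i$ of age at most $a$ can be coupled to agree outside an event of probability $B\int_0^a\Delta$. They determine the right side of \eqref{eq:back} up to age $a$. So one iteration replaces $\Delta(a)$ by at most $2B\int_0^a\Delta$, which gives uniqueness and convergence of the iteration. In an environment, apply the same argument to the restrictions of $Q_{T-a}$ to ages at most $a$, with $T$ fixed.

A child $c$ of the root, with Poisson point $(s,p,p')$, is infected exactly when $p\le\beta(s,Y^{-c})$. Its type is $f_c(\psi(Y^{-c})-s)$. The Mecke formula, applied to $\Pi_\varnothing$ marked by the subtrees, gives \eqref{eq:mto} for $n=1$. Lemma~\ref{lem:cut} gives the induction step. In an environment one adds the condition $p'\le\sigma(b_c)$.
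\end{proof}

Reports have age at most $L$. The change of variables $a=|\psi(Y^x)|-s$ in the Mecke formula therefore gives, for every $x$, every environment and $0<\delta\le1$,
\begin{equation}\label{eq:theta}
\begin{split}
&\E_x\big[\#\{\text{infectees $c$ of the root}:q(\xi_c)<\delta\}\big]\\
&\qquad\le\vartheta(\delta):=B\sum_{\ell\in\Lambda}\int_0^\infty\P[L>a]\,\one\{q(a,\ell)<\delta\}\,\d a .
\end{split}
\end{equation}
By (H3), $\vartheta(\delta)\to0$ as $\delta\to0$.

\subsection{Open clusters}

An individual $v$ is \emph{open} at time $t$ if $b_v\le t<b_v+L_v$, and \emph{closed} afterwards. A \emph{cluster} at time $t$ is a connected component of the set of open infected individuals. Its \emph{weight} is $\|\CC\|=\sum_{v\in\CC}(1+L_v)$.

A closed individual infects nobody, and its report is already determined. In a deterministic environment, the future of a cluster and of its progeny is thus a function of $\F_t$ and of the later Poisson points of its members, with the attached subtrees. In particular, \emph{given $\F_t$, distinct clusters have independent futures}.

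For a potential individual $w$ which is open at time $t$, let $\CC_w(t)$ consist of $w$ and the potential descendants joined to $w$ by a path of individuals open at time $t$. Put
\[
H_w=\sup_{b_w\le t<b_w+L_w}\|\CC_w(t)\|,\qquad
\Gamma_t=\sum_{w\text{ infected, open at }t}H_w^3 .
\]
A cluster with oldest member $w$ has weight at most $H_w$, so $\sum_\CC\|\CC\|^3\le\Gamma_t$.

\begin{lemma}\label{lem:H}
The variable $H_w$ is independent of $\G_w$ and has the law of $H=H_\varnothing$, which has finite moments of all orders.
\end{lemma}

The proof is in Appendix~\ref{app}. For a stopping time $\tau$, the event that $w$ is infected no later than $t\wedge\tau$ belongs to $\G_w$. Consequently, for each of the epidemics of Section~\ref{sec:UHN}, with $Z$ standing for its count,
\begin{equation}\label{eq:Gamma}
\E[\Gamma_t;\,t\le\tau]\le C\,\E[Z(t\wedge\tau)].
\end{equation}

\section{Next-generation operator and Perron's root}\label{sec:mean}

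\subsection{Compactness and eigenelements}

Define a finite measure on $\Sg$ by
\[
\nu=\delta_\partial+\sum_{\ell\in\Lambda}\int_0^\infty\E[e^{\eps_0L};L>a]\;\P[f(a,\ell)\in\cdot\,]\,\d a .
\]
The change of variables used for \eqref{eq:theta} shows that, for all $x$ and all $\alpha,\alpha'\ge-\eps_0/2$,
\begin{equation}\label{eq:dom}
K_\alpha(x,\cdot)\le C\nu,\qquad|K_\alpha(x,\cdot)-K_{\alpha'}(x,\cdot)|\le C|\alpha-\alpha'|\,\nu .
\end{equation}

We discard the types which never occur. For small $c>0$, the measure $\nu_0=\sum_{n\ge0}c^nK_0^n(\partial,\cdot)$ is finite, and $\nu_0K_0\ll\nu_0\ll\nu$. Let $D_0=\{\d\nu_0/\d\nu>0\}$ and $D_{n+1}=\{x\in D_n:K_0(x,\Sg\setminus D_n)=0\}$. By induction, each $D_n$ has full $\nu_0$-measure. So $\Sg_0=\bigcap_nD_n$ contains $\partial$, the measures $\nu$ and $\nu_0$ are equivalent on $\Sg_0$, and $K_\alpha(x,\cdot)$ is carried by $\Sg_0$ for $x\in\Sg_0$.

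\emph{From now on we assume that $f$ takes its values in $\Sg_0$, and $x$ ranges over $\Sg_0$.} This loses nothing. By the proof of Lemma~\ref{lem:cut}, a forward notification which identifies its recipient equals the type of the recipient, and by \eqref{eq:mto} all types lie in $\Sg_0$ a.s. Replacing the other values of $f$ by $\partial$ therefore leaves the history a.s.\ unchanged, and it preserves (H3). The same is true in an environment or a finite population. Indeed, the infection rates are then multiplied by a factor in $[0,1]$, so the law of the marked infection tree up to a finite time is absolutely continuous with respect to the original one. For a constant factor $\kappa>0$ the two laws are equivalent, so the same set $\Sg_0$ serves for the model with rates $\kappa\beta$.

By \eqref{eq:dom}, $K_\alpha$ is a Hilbert--Schmidt operator on $L^2(\Sg_0,\nu)$, and it maps this space boundedly into the bounded functions. Let $\mu'$ and $K'_\alpha$ be the kernels $\mu$ and $K_\alpha$ restricted to $y\ne\partial$.

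\begin{proposition}\label{prop:PF}
The limit $\rho(\alpha)$ exists and is the spectral radius of $K_\alpha$ on $L^2(\Sg_0,\nu)$. If $R\ge1$, there is a unique $\lambda\ge0$ with $\rho(\lambda)=1$. There is then a unique probability measure $\pi$ on $\Sg_0$ with $\pi K_\lambda=\pi$, and
\begin{equation}\label{eq:pi}
\pi=\pi(\{\partial\})\sum_{n\ge0}(K'_\lambda)^n(\partial,\cdot).
\end{equation}
Moreover, $\sup_x\sum_n(K'_{\lambda-\eps})^n\one(x)<\infty$ for some $\eps>0$.
\end{proposition}

\begin{proof}
\textit{Step 1: Eigenelements.} Let $r$ be the spectral radius of $K=K_\alpha$. We have $K^n\one\le C\|K^{n-1}\|$, which proves the first claim if $r=0$. If $r>0$, the Krein--Rutman theorem for compact positive operators gives a nonzero $\phi\ge0$ and a nonzero finite measure $\pi$ with $K\phi=r\phi$ and $\pi K=r\pi$. Replacing $\phi$ by $K\phi/r$, we may take it bounded and satisfying its equation everywhere.

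Any such $\phi$ has $\phi(\partial)>0$. Otherwise $K^n\phi(\partial)=0$ for all $n$, so $\phi=0$ $\nu_0$-a.e. Any such $\pi$ charges $\partial$, because by (H3) $K(x,\{\partial\})>0$ whenever $K\one(x)>0$. In particular
\begin{equation}\label{eq:low}
K^n\one(\partial)\ge r^n\phi(\partial)/\|\phi\|_\infty,
\end{equation}
and therefore $\rho(\alpha)=r$.

\textit{Step 2: The root $\lambda$.} The spectral radius is norm-continuous on compact operators, so $\rho$ is continuous by \eqref{eq:dom}. Also $\rho(\alpha)\le B/\alpha$ for $\alpha>0$. Hence $\lambda$ exists. Suppose that $\rho(\alpha)=\rho(\alpha')=1$ with $\alpha>\alpha'$. Take $\phi$ for $\alpha$ and $\pi$ for $\alpha'$. Then $0<\pi\phi=\pi K_\alpha\phi<\pi K_{\alpha'}\phi=\pi\phi$, which is impossible.

\textit{Step 3: Removing the free type.} The spectral radius of $K'_\lambda$ is at most $1$. If it equals $1$, there is a nonzero bounded $\phi\ge0$ with $K'_\lambda\phi=\phi$. Then $\pi\phi=\pi K_\lambda\phi=\pi\phi+\pi(\{\partial\})\phi(\partial)$. So $\phi(\partial)=0$ and $K_\lambda\phi=\phi$, contrary to Step~1. The spectral radius of $K'_\lambda$ is thus less than $1$, and by continuity so is that of $K'_{\lambda-\eps}$ for small $\eps$. This gives the last claim. Iterating $\pi=\pi K'_\lambda+\pi(\{\partial\})\delta_\partial$ gives \eqref{eq:pi}, and hence the uniqueness of $\pi$.
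\end{proof}

\subsection{Asymptotics of the first moment}

We use the following form of the renewal theorem \cite[Section~VII.2]{Asmussen}. Let $F$ be a probability law on $(0,\infty)$ with a density, an exponential moment and mean $\bar t$, and let $U=\sum_{n\ge0}F^{*n}$. For each $\delta>0$ there are $C,\eps>0$ such that $|U*k(t)-\bar t^{-1}\int_0^\infty k|\le Ce^{-\eps t}$ for all measurable $k$ with $|k(t)|\le e^{-\delta t}$.

\begin{proposition}\label{prop:mean}
Assume $R\ge1$. There is a bounded function $h_0\ge0$, with $h_0(\partial)>0$, for which the following holds. For each $\delta>0$ there are $C,\eps>0$ such that, whenever $|\varphi(a,y)|\le e^{(\lambda-\delta)a}$,
\[
\sup_x\Big|e^{-\lambda t}\,\E_x\Big[\sum_{v\text{ infected},\ b_v\le t}\varphi(t-b_v,X_v)\Big]-h_0(x)\int_0^\infty\!\!\int e^{-\lambda a}\varphi(a,y)\,\pi(\d y)\,\d a\Big|\le Ce^{-\eps t}.
\]
\end{proposition}

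\begin{proof}
We cut each line of descent at its free members, which play the role of the unnamed individuals of \cite{BKO1}. Put
\[
U'_x(\d t,\d y)=e^{-\lambda t}\sum_{n\ge0}(\mu')^{*n}(x;\d t,\d y),\qquad
F_x(\d t)=e^{-\lambda t}\sum_{n\ge0}\big((\mu')^{*n}*\mu\big)(x;\d t,\{\partial\}).
\]
Thus $e^{\lambda t}F_x(\d t)$ is the intensity of the \emph{first free descendants}: the free strict descendants with no free individual strictly between them and the root. By Proposition~\ref{prop:PF}, $U'_x$ and $F_x$ have an exponential moment in $t$, uniformly in $x$. The measure $F_\partial$ has a density. Applying $K_\lambda$ to \eqref{eq:pi} and evaluating at $\{\partial\}$ shows that $F_\partial$ has mass one.

Let $k_x(t)=\int_{s\le t}U'_x(\d s,\d y)\,e^{-\lambda(t-s)}\varphi(t-s,y)$. Then $|k_x(t)|\le Ce^{-\eps t}$. By \eqref{eq:mto}, the first term in the statement equals $k_x(t)+F_x*U*k_\partial(t)$, where $U$ is the renewal measure of $F_\partial$. By \eqref{eq:pi},
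\[
\int_0^\infty k_\partial=\pi(\{\partial\})^{-1}\int_0^\infty\!\!\int e^{-\lambda a}\varphi(a,y)\,\pi(\d y)\,\d a.
\]
The renewal theorem gives the result, with $h_0(x)=F_x((0,\infty))/(\bar t\,\pi(\{\partial\}))$.
\end{proof}

When $R>1$ we write $h=h_0/\lambda$. Apply the proposition to $\varphi(a,y)=\E_y[\chi(a,\HH)]$ and use Lemma~\ref{lem:cut}. For all characteristics with $|\chi|\le1$ we get
\begin{equation}\label{eq:meanchi}
\sup_x\big|e^{-\lambda t}\E_x[Z^\chi(t)]-h(x)\langle\chi\rangle\big|\le Ce^{-\eps t}.
\end{equation}
Since $Z^\chi(t)=0$ for $t<0$, this bound holds for all $t\in\R$. We may take $\eps\le\lambda$, and we note that $\lambda\le B$.

\subsection{Proof of Theorem~\ref{thm:threshold}}

\begin{proof}
The first statement is \eqref{eq:mto}. If $R<1$, Proposition~\ref{prop:PF} gives
\begin{equation}\label{eq:sub}
\sup_x\E_x[Z(\infty)]=\sup_x\sum_{n\ge0}K_0^n\one(x)<\infty .
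\end{equation}

Let $R=1$, so that $\lambda=0$. The mean of $Z(\infty)$ is infinite by \eqref{eq:low}. Let $\Sigma_t$ be the sum of $(b_v+L_v-t)_+$ over the individuals infected up to time $t$. Proposition~\ref{prop:mean} with $\varphi(a,y)=\E[(L-a)_+]$ shows that $\sup_t\E[\Sigma_t]<\infty$. By Fatou's lemma, $\liminf_n\Sigma_n<\infty$ a.s. With conditional probability $e^{-B\Sigma_n}$, no open infected individual has another Poisson point before it closes. Hence $\P[Z(\infty)<\infty\mid\F_n]\ge e^{-B\Sigma_n}$, and L\'evy's zero--one law gives $Z(\infty)<\infty$ a.s.

If $R>1$, then $e^{-\lambda t}\E[Z(t)]\to h(\partial)>0$ by \eqref{eq:meanchi}. The $L^2$ convergence proved in the next section gives $\E[W]=h(\partial)$, so survival has positive probability.
\end{proof}

\section{Strong convergences}\label{sec:strong}

In this section and the next we assume $R>1$.

\subsection{Law of large numbers}

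Let $I_r$ be the set of individuals infected after time $r$ by someone infected up to time $r$. The analogue of Nerman's martingale \cite{Nerman} is
\begin{equation}\label{eq:Wr}
W_r=\E\Big[\sum_{c\in I_r}e^{-\lambda b_c}h(X_c)\,\Big|\,\F_r\Big].
\end{equation}
For a cluster $\CC$ at time $r$, let $J_\CC$ be the number of Poisson points of its members which fall after time $r$ and before their closing. Given $\F_r$, it is a Poisson variable of mean at most $B\|\CC\|$. We have $|I_r|\le J:=\sum_\CC J_\CC$. Comparison with the Yule process shows that $Z(r)$, $J$ and $W_r$ have $L^2$ norms at most $Ce^{Br}$ under every $\P_x$.

\begin{proof}[Proof of Theorem~\ref{thm:LLN}, convergence]
\textit{Step 1: Decomposition at time $r$.} Let $|\chi|\le1$ and $r\le t$, and work under $\P_x$. The individuals infected up to time $r$ contribute at most $Z(r)$ to $|Z^\chi(t)|$. The others contribute
\[
Z^*=\sum_{c\in I_r}Z_c^\chi(t-b_c),
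\]
where $Z^\chi_c$ refers to $\EE_c(X_c)$, with time measured from $b_c$. Condition each term on $\OO_c$ and $f_c$, and use \eqref{eq:meanchi}. Since $e^{-\lambda b_c}e^{-\eps(t-b_c)}\le e^{-\eps t}$, we obtain
\[
\big|e^{-\lambda t}\E_x[Z^*\mid\F_r]-\langle\chi\rangle W_r\big|\le Ce^{-\eps t}\,\E_x[J\mid\F_r].
\]

Put $\mathsf v(t)=\sup_y\sup_{s\le t}e^{-\lambda s}\E_y[Z(s)^2]^{1/2}$, which is finite. Write $Z^*=\sum_\CC Z^*_\CC$ according to the cluster of the infector of $c$. The terms are independent given $\F_r$. By Cauchy--Schwarz, $(Z^*_\CC)^2\le J_\CC\sum_cZ_c(t-b_c)^2$, where the sum has at most $J_\CC$ terms. The variable $J_\CC$ does not involve the subtree of any such $c$. Conditioning again on $\OO_c$ and $f_c$ gives
\[
\E_x[(Z_\CC^*)^2\mid\F_r]\le\E_x[J_\CC^2\mid\F_r]\,\mathsf v(t)^2e^{2\lambda(t-r)}\le C\|\CC\|^2\,\mathsf v(t)^2e^{2\lambda(t-r)}.
\]
By \eqref{eq:Gamma} and \eqref{eq:meanchi}, $\E_x[\sum_\CC\|\CC\|^2]\le Ce^{\lambda r}$. Combining the bounds on the conditional mean and variance, we get
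\begin{equation}\label{eq:L2}
\big\|e^{-\lambda t}Z^\chi(t)-\langle\chi\rangle W_r\big\|_{L^2(\P_x)}\le Ce^{Br-\eps t}+Ce^{-\lambda r/2}\,\mathsf v(t),
\end{equation}
with $C$ independent of $r,t,x$ and $\chi$.

\textit{Step 2: Convergence in $L^2$.} Take $\chi=\one\{a\ge0\}$, and fix $r$ with $Ce^{-\lambda r/2}\le1/2$. Then \eqref{eq:L2}, together with the Yule bound for times before $r$, gives $\mathsf v(t)\le C_r+\mathsf v(t)/2$. Hence $\mathsf v$ is bounded. Letting $t\to\infty$ and then $r\to\infty$ in \eqref{eq:L2}, we see that $e^{-\lambda t}Z(t)$ is Cauchy in $L^2$. Its limit $W$ satisfies
\begin{equation}\label{eq:WWr}
\|W-W_r\|_{L^2}\le Ce^{-\lambda r/2}.
\end{equation}
The choice $r=\eps t/(2B)$ in \eqref{eq:L2} now gives the exponential rate for every $\chi$.

\textit{Step 3: Almost sure convergence.} By Borel--Cantelli, convergence holds a.s.\ along each grid $\{k\delta\}_{k\ge1}$, for every characteristic. We interpolate as in \cite{Nerman}. We may assume $\chi\ge0$. Let $\chi^+_\delta(a,\HH)$ and $\chi^-_\delta(a,\HH)$ be the supremum and infimum of $\chi(\cdot,\HH)$ on $[a-\delta,a]$. For $(k-1)\delta\le t\le k\delta$ we have $Z^{\chi_\delta^-}(k\delta)\le Z^\chi(t)\le Z^{\chi_\delta^+}(k\delta)$. So all limit points of $e^{-\lambda t}Z^\chi(t)$ lie between $\langle\chi^-_\delta\rangle W$ and $e^{\lambda\delta}\langle\chi^+_\delta\rangle W$. A c\`adl\`ag function is continuous almost everywhere, so $\langle\chi_\delta^\pm\rangle\to\langle\chi\rangle$ as $\delta\to0$.
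\end{proof}

\subsection{Positivity of the limit}

It remains to show that $W>0$ a.s.\ on survival. The difficulty is that types are not known at the time of infection, and that $q$ need not be bounded below.

\begin{proof}[Proof of Theorem~\ref{thm:LLN}, positivity]
Let $p_0=\P[W>0]>0$, and choose $\delta$ with $\vartheta(\delta)<1/2$. Call an infected individual $c\neq\varnothing$ \emph{bad} if $\P[q(\xi_c)<\delta\mid\G_c]>1/2$. This property is $\G_c$-measurable.

Let $v$ be infected. Since $\G_v\subset\G_c$ for its children $c$, and $\G_v\subset\OO_v$, Lemma~\ref{lem:cut} and \eqref{eq:theta} give
\[
\E[\#\{\text{bad infectees of }v\}\mid\G_v]\le2\,\E[\#\{\text{infectees $c$ of }v:q(\xi_c)<\delta\}\mid\G_v]\le2\vartheta(\delta)<1.
\]
By the tower property, the mean number of chains of $n$ consecutive bad descendants of $v$ is at most $(2\vartheta(\delta))^n$. Hence a.s.\ no infinite line of descent is eventually bad. On survival there is an infinite line of descent, because each individual has finitely many infectees. So infinitely many infected individuals are not bad.

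If $c$ is infected and free, then $W\ge e^{-\lambda b_c}W^{(c)}$, where $W^{(c)}$ is the limit associated with $\EE_c(\partial)$. This limit is independent of $\OO_c$ and $f_c$. Thus, for each infected $c$ which is not bad,
\[
\P[W>0\mid\G_c]\ge p_0\,\E[q(\xi_c)\mid\G_c]\ge p_0\delta/2.
\]
Taken in the order of the births in the Yule process, the fields $\G_c$ form a filtration which generates all the randomness. L\'evy's zero--one law shows that $W>0$ a.s.\ on survival. The reverse inclusion is clear.
\end{proof}

\section{The epidemic in a finite population}\label{sec:finite}

\subsection{Changing the environment}

Let $G_t$ be the \emph{configuration} at time $t$: the tree of individuals infected so far, with their infection times and marks, and the notification from outside if there is one. It determines the rate $\beta_v(t,G_t)$ of each infected $v$, so $(G_t)$ is a jump process. Fix an environment $\sigma$ and a time $T$. Let $V^\sigma_T(t,G)$ be the mean number infected up to time $T$, starting from $G$ at time $t\le T$ in the environment $\sigma$. Put
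\[
\bar m^\sigma(t,T)=\sup_x\sup_{t\le t'\le T}m^\sigma(t',T;x)\ge1 .
\]

\begin{lemma}\label{lem:duh}
Let the rates of the epidemic be multiplied by a predictable process $S$ with values in $[0,1]$. Then, for $t\le T$,
\[
\d V^\sigma_T(t,G_t)=\big(S(t)-\sigma(t)\big)D_t\,\d t+\d M_t,
\]
where $M$ is a square-integrable martingale and
\[
|D_t|\le C\,\bar m^\sigma(t,T)\,\Gamma_t,\qquad \d\langle M\rangle_t\le C\,\bar m^\sigma(t,T)^2\,\Gamma_t\,\d t .
\]
The constant $C$ does not depend on $S$, $\sigma$ or $T$.
\end{lemma}

\begin{proof}
Let $\Delta_v$ be the change in $V^\sigma_T(t,G)$ when an individual infected by $v$ at time $t$ is added to $G$. Let $\E'$ denote the average over its marks, and $L'$ its closing age. Conditioning on the first infection shows that, for fixed $G$, the function $V_T^\sigma(\cdot,G)$ is absolutely continuous, with derivative $-\sigma(t)\sum_v\beta_v(t,G)\E'[\Delta_v]$. Compensating the jumps of $(G_t)$ gives the decomposition, with
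\[
D_t=\sum_v\beta_v\E'[\Delta_v],\qquad \d\langle M\rangle_t=S(t)\sum_v\beta_v\E'[\Delta_v^2]\,\d t.
\]
Integrability follows from the comparison with the Yule process.

Only open individuals $v$ contribute. Let $\CC$ be the cluster of $v$. The new individual joins $\CC$ and does not affect the future of any other cluster. With or without it, the members of the cluster have on average at most $B(\|\CC\|+L')$ further infectees. By Lemma~\ref{lem:cut}, each of these accounts on average for at most $\bar m^\sigma(t,T)$ infections. Hence
\[
|\Delta_v|\le1+B(\|\CC\|+L')\,\bar m^\sigma(t,T).
\]
Summing over $v$ and using $\sum_\CC\|\CC\|^3\le\Gamma_t$ finishes the proof.
\end{proof}

For two environments $\sigma,\sigma'$, the lemma and \eqref{eq:Gamma} give
\begin{equation}\label{eq:diff}
|m^\sigma(t,T;x)-m^{\sigma'}(t,T;x)|\le C\int_t^T|\sigma(s)-\sigma'(s)|\;m^\sigma(t,s;x)\;\bar m^{\sigma'}(s,T)\,\d s .
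\end{equation}
Take $\sigma'\equiv1$. Then $\bar m^{\sigma'}(s,T)\le Ce^{\lambda(T-s)}$ by \eqref{eq:meanchi}, and Gr\"onwall's lemma yields
\begin{equation}\label{eq:mbar}
\bar m^\sigma(t,T)\le Ce^{\lambda(T-t)}\exp\Big(C\int_t^T(1-\sigma)\Big).
\end{equation}

\subsection{The limiting curve}

Call an environment \emph{admissible} if $1-\sigma(t)=O(e^{\lambda t})$ at $-\infty$.

\begin{lemma}\label{lem:Phi}
Let $\sigma$ be admissible and $T\in\R$.
\begin{enumerate}
\item[(i)] There is a number $\Phi_\sigma(T)$ such that $e^{\lambda t}m^\sigma(t,T;x)\to h(x)\Phi_\sigma(T)$ for every $x$, as $t\to-\infty$.
\item[(ii)] Let $G_r$ be the configuration of the epidemic $Z$ at a fixed time $r$. Then a.s.
\[
e^{-\lambda n}\,V^{\sigma(\cdot-n)}_{n+T}(r,G_r)\to W_r\,\Phi_\sigma(T)\qquad\text{as the real number }n\to\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Constants may depend on $\sigma$ and $T$.

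(i) Start from one individual at time $t<0$, and run the environments $\sigma$ and $1$ on the same construction. Let $a_1>0$. The root has the same status in both, unless $L>a_1$ or some potential individual born in $(t,t+a_1]$ has $p'>\sigma$ at its birth. This has probability at most
\[
\P[L>a_1]+Ce^{Ba_1}e^{\lambda(t+a_1)}.
\]
With $a_1=\lambda|t|/(2B+2\lambda)$, the bound is at most $Ce^{-\delta|t|}$ for some $\delta\in(0,\lambda)$. The densities in $s$ of $\mu_t^\sigma(x;\d s,\cdot)$ and $\mu(x;\d s,\cdot)$ thus differ in total variation by at most $Ce^{-\delta|t|}+Ce^{\lambda(t+s)}\P[L\ge s]$.

Put $w(a,x)=m^\sigma(T-a,T;x)$ and
\[
\varphi(a,x)=w(a,x)-\int_{s\le a}\mu(x;\d s,\d y)\,w(a-s,y).
\]
By \eqref{eq:mbar}, $w(a,x)\le Ce^{\lambda a}$. By \eqref{eq:m} and the preceding estimate, $|\varphi(a,x)|\le Ce^{(\lambda-\delta)a}$. Since $\mu^{*n}(x;[0,a]\times\Sg)\le(Ba)^n/n!$, iteration gives $w=\sum_n\mu^{*n}*\varphi$. Now \eqref{eq:mto} and Proposition~\ref{prop:mean} show that $e^{-\lambda a}w(a,x)$ converges to a constant multiple of $h(x)$.

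(ii) Continue the epidemic after time $r$ in the environment $\sigma(\cdot-n)$. Write $I_r^{(n)}$ and $X_c^{(n)}$ for the resulting set and types. By Lemma~\ref{lem:cut},
\[
V^{\sigma(\cdot-n)}_{n+T}(r,G_r)=Z(r)+\E\Big[\sum_{c\in I_r^{(n)}}m^\sigma(b_c-n,T;X_c^{(n)})\,\Big|\,\F_r\Big].
\]
The set and the types are determined by the finitely many potential individuals born before all members of $G_r$ have closed. All of these have $p'<1$. So, for large $n$, the set and the types are those of the epidemic $Z$. After multiplication by $e^{-\lambda n}$, each term is bounded by a constant and tends to $e^{-\lambda b_c}h(X_c)\Phi_\sigma(T)$. There are at most $J$ terms. Dominated convergence and \eqref{eq:Wr} give the claim.
\end{proof}

By \eqref{eq:meanchi}, $\Phi_1(T)=e^{\lambda T}$. By (H1), $\Phi_\sigma(T)\le\Phi_\sigma(T')\le e^{B(T'-T)}\Phi_\sigma(T)$ for $T\le T'$, so $\Phi_\sigma$ is continuous and nondecreasing. Finally, \eqref{eq:diff} and \eqref{eq:mbar} give
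\begin{equation}\label{eq:Lip}
|\Phi_\sigma(T)-\Phi_{\sigma'}(T)|\le Ce^{\lambda T}\exp\Big(C\int_{-\infty}^T(2-\sigma-\sigma')\Big)\int_{-\infty}^T|\sigma-\sigma'| .
\end{equation}

\begin{lemma}\label{lem:z}
There is a unique measurable $z:\R\to[0,\infty)$ with $z(t)=O(e^{\lambda t})$ at $-\infty$ and $z=\Phi_{(1-z)_+}$. It satisfies $z(t)\sim e^{\lambda t}$ at $-\infty$.
\end{lemma}

\begin{proof}
Put $z_0=0$ and $z_{n+1}=\Phi_{(1-z_n)_+}$. By \eqref{eq:Lip} with $\sigma'\equiv1$ and induction, there is $T_1$ such that $z_n(t)\le2e^{\lambda t}$ for all $n$ and all $t\le T_1$. Hence $z_n(t)\wedge1\le Ce^{\lambda t}$ on $\R$, uniformly in $n$. On any half-line $(-\infty,T_2]$, the functions $\delta_n(t)=e^{-\lambda t}|z_{n+1}(t)-z_n(t)|$ therefore satisfy
\[
\delta_n(T)\le C\int_{-\infty}^Te^{\lambda t}\delta_{n-1}(t)\,\d t.
\]
Thus $\delta_n(T)\le(Ce^{\lambda T}/\lambda)^n/n!$, and $z_n$ converges to a solution. The same inequality gives uniqueness. The behavior at $-\infty$ follows from \eqref{eq:Lip} with $\sigma'\equiv1$.
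\end{proof}

\subsection{Proof of Theorem~\ref{thm:curve}}

Put $T_N=\lambda^{-1}\log N$ and $\zeta(y)=z(\lambda^{-1}\log y)$, with $\zeta(0)=0$. The curve in \eqref{eq:curve} is then $\zeta(We^{\lambda t}/N)$. Below, $S(t)=1-Z_N(t-)/N$, and $\Gamma_t$ refers to the population of size $N$.

\begin{proof}
\textit{Step 1: An a priori bound.} Fix $K\ge1$, take $N>K^2$, and put
\[
T'=T_N-2\lambda^{-1}\log K,\qquad\tau=\inf\{t\ge0:Z_N(t)>Ne^{\lambda(t-T')/2}\}.
\]
For $t\le\tau$ we have $1-S(t)\le e^{\lambda(t-T')/2}$. Let $y(T)=\E[Z_N(T\wedge\tau)]$. Apply Lemma~\ref{lem:duh} with $\sigma\equiv1$, stopped at $\tau$. Since $V_T^1(t,G)$ is at least the size of $G$, \eqref{eq:Gamma} gives
\[
y(T)\le Ce^{\lambda T}+C\int_0^Te^{\lambda(t-T')/2}e^{\lambda(T-t)}y(t)\,\d t .
\]
By Gr\"onwall's lemma, $y(T)\le Ce^{\lambda T}$ for $T\le T'$, with $C$ independent of $K$ and $N$. Since $y\le N=K^2e^{\lambda T'}$, it follows that
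\begin{equation}\label{eq:apriori}
y(T)\le CK^2e^{\lambda T}\qquad\text{for all }T\ge0 .
\end{equation}

If $\tau<\infty$, then $\tau\in(T'-k-1,T'-k]$ for some integer $0\le k\le T'$. In that case $Z_N((T'-k)\wedge\tau)\ge Ne^{-\lambda(k+1)/2}$. By Markov's inequality this has probability at most $CK^{-2}e^{-\lambda k/2}$. Hence $\P[\tau<\infty]\le CK^{-2}$.

Let $\Theta=N^{-1}\sum_{w\text{ infected}}H_w^6$. At most $N$ individuals are infected, so $\E[\Theta]\le\E[H^6]$ by Lemma~\ref{lem:H}. The event $\Omega_1=\{\tau=\infty,\ \Theta\le K\}$ therefore has probability at least $1-C/K$. By Cauchy--Schwarz, $\Gamma_t^2\le Z_N(t)N\Theta$, so
\begin{equation}\label{eq:GammaN}
\Gamma_t/N\le Ke^{\lambda(t-T_N)/4}\qquad\text{for all }t\ge0,\text{ on }\Omega_1 .
\end{equation}

\textit{Step 2: Comparison with the curve.} Fix $u\in\R$ and $r>0$. Let $\Omega_2\in\F_r$ be the event that $W_r\le K$ and that the epidemics $Z_N$ and $Z$ have the same configuration $G_r$ at time $r$. Then $\liminf_N\P[\Omega_2]\ge1-C/K$. Define the $\F_r$-measurable functions
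\[
z^N(t)=\zeta(W_re^{\lambda t}/N),\qquad\sigma_N=(1-z^N)_+ .
\]
In this step $C'$ may depend on $K$ and $u$, but not on $r$ or $N$. On $\Omega_2$ we have $1-\sigma_N(t)\le CKe^{\lambda(t-T_N)}$. So \eqref{eq:mbar} gives $\bar m^{\sigma_N}(t,T)\le C'e^{\lambda(T-t)}$ for $t\le T\le T_N+u$.

Let $r\le T\le T_N+u$. Conditionally on $\F_r$, Lemma~\ref{lem:duh} gives, on $\Omega_2$,
\[
Z_N(T)=V_T^{\sigma_N}(r,G_r)+\int_r^T\big(S(t)-\sigma_N(t)\big)D_t\,\d t+M_T-M_r .
\]
By \eqref{eq:Gamma} and \eqref{eq:apriori},
\[
\E\big[(M_{T\wedge\tau}-M_{r\wedge\tau})^2;\Omega_2\big]\le C'\int_r^Te^{2\lambda(T-t)}e^{\lambda t}\,\d t\le C'e^{2\lambda T-\lambda r}.
\]
Also $|S(t)-\sigma_N(t)|\le|Z_N(t-)-Nz^N(t)|/N$. Put
\begin{align*}
e_N(T)&=e^{-\lambda T}\,\E\big[|Z_N(T)-Nz^N(T)|;\Omega_1\cap\Omega_2\big],\\
a_N(T)&=e^{-\lambda T}\,\E\big[|V_T^{\sigma_N}(r,G_r)-Nz^N(T)|;\Omega_2\big].
\end{align*}
Bounding $D_t$ with \eqref{eq:GammaN}, we obtain
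\begin{equation}\label{eq:gron}
e_N(T)\le a_N(T)+C'e^{-\lambda r/2}+C'\int_r^Te^{\lambda(t-T_N)/4}e_N(t)\,\d t .
\end{equation}

\textit{Step 3: Passing to the limit.} On $\Omega_2$, the random variable inside $a_N(T)$ is at most $C'e^{\lambda T}(Z(r)+\E[J\mid\F_r])$. So, for fixed $r$, $a_N$ is bounded on $[r,T_N+u]$ uniformly in $N$. Moreover $a_N(T_N+u')\to0$ for each $u'\le u$, by dominated convergence and Lemma~\ref{lem:Phi}(ii). Indeed, on $\{W_r>0\}$ we apply that lemma with $\sigma=(1-z)_+$ and $n=\lambda^{-1}\log(N/W_r)$, and use $\Phi_\sigma=z$. On $\{W_r=0\}$ we apply it with $\sigma\equiv1$ and $n=T_N$.

The kernel in \eqref{eq:gron} has integral at most $C'$. Gr\"onwall's lemma and dominated convergence now give
\[
\limsup_{N\to\infty}e_N(T_N+u)\le C'e^{-\lambda r/2}.
\]
Let $r\to\infty$, using \eqref{eq:WWr} and the continuity of $\zeta$, and then let $K\to\infty$. We get
\[
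Z_N(T_N+u)/N\to\zeta(We^{\lambda u})\quad\text{in probability, for every }u\in\R .
\]
Since $Z_N\le N$ and $\P[W>0]>0$, this forces $z\le1$. Thus $z=\Phi_{1-z}$, and Lemma~\ref{lem:z} gives uniqueness. Both sides of the last display are nondecreasing in $u$, and the right side is continuous and tends to $0$ at $-\infty$. The convergence is therefore uniform on half-lines, which is \eqref{eq:curve}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:final}}

\begin{proof}
Suppose that $Z(\infty)<\infty$. For large $N$, all the infections of $Z$ satisfy $p'\le1-Z(\infty)/N$, and then the two epidemics coincide. This argument holds for every value of $R$.

Now let $R>1$, $\sigma=1-z$ and $\kappa=\kappa_\infty$. If $\kappa=0$, the remaining claims follow from Theorem~\ref{thm:curve} and $Z_N\le N$. So assume $\kappa>0$.

\textit{Step 1: Free individuals appear at arbitrarily late times.} Start one free individual at time $t$ in the environment $\sigma$. Let $n_t(T,T')$ be the mean number of free individuals infected in $(T,T']$, and put $n(T,T')=\liminf_{t\to-\infty}e^{\lambda t}n_t(T,T')/h(\partial)$. By \eqref{eq:theta},
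\[
n(T,T')\ge\delta\big(z(T')-z(T)-\vartheta(\delta)z(T')\big).
\]
Hence $n(T,T')>0$ whenever $z(T')>z(T)$.

Since $R>0$, there is $a_0\in(0,1)$ with $c_0=\E\int_{a_0}^{1/a_0}e^{-Bs}\beta(s,d)\,\d s>0$. By considering its first Poisson point, we see that a free individual has on average at least $\kappa c_0$ infectees at ages in $[a_0,1/a_0]$. If $z$ first reached $z(\infty)$ at a finite time $T$, we would have $z(T+1/a_0)-z(T)\ge\kappa c_0\,n(T-a_0,T)>0$, a contradiction. So for every $T$ there is $T'$ with $n(T,T')>0$.

\textit{Step 2: $R(\kappa)\le1$.} Suppose that $R(\kappa)>1$. In the constant environment $\kappa$, the mean number of first free descendants of a free individual exceeds $1$, because its discounted version $F_\partial$ has mass one. For large $a_1$ this remains true if we count only those whose strict ancestors all close within time $a_1$ of the start. This count is determined by the potential individuals born within time $a_1$, and is bounded by their number. Its mean is therefore at least some $c_1>1$ in every environment uniformly close enough to $\kappa$. This applies to $\sigma$ after some time $T$.

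Choose $T'$ with $n(T,T')>0$ and iterate $k$ times, using Lemma~\ref{lem:cut}. Distinct individuals have distinct $k$th free descendants. So $z(T'+ka_1)\ge n(T,T')\,c_1^k$, which contradicts $z\le1$.

\textit{Step 3: The end of the epidemic.} Assume $R(\kappa)<1$. By \eqref{eq:sub}, $\bar m^\kappa$ is bounded. Fix a small $\eps>0$, and put
\[
t_1=T_N+u,\qquad\tau=\inf\{t\ge t_1:|1-Z_N(t)/N-\kappa|>\eps\},\qquad y=\E[Z_N(\tau)-Z_N(t_1)].
\]
Apply Lemma~\ref{lem:duh} with the constant environment $\kappa$ between $t_1$ and $\tau\wedge T$, and let $T\to\infty$. Since $V^\kappa_T(t_1,G_{t_1})\le Z_N(t_1)+C\Gamma_{t_1}$, we get
\[
y\le C\,\E[\Gamma_{t_1}]+C\eps\,\E\Big[\int_{t_1}^\tau\Gamma_t\,\d t\Big].
\]
An infected individual $w$ contributes at most $H_w^4$ to $\Gamma_{t_1}$ and to the integral, and it contributes only if $b_w\le\tau$ and $b_w+L_w>t_1$. By Lemma~\ref{lem:H}, those infected in $(t_1,\tau]$ contribute at most $C\eps y$ to the right side. For small $\eps$ this is absorbed into the left side. Splitting the others at time $t_1-a$, we obtain for every $a>0$
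\[
y/N\le C\,\E[H^4;L>a]+C\,\E[Z_N(t_1)-Z_N(t_1-a)]/N .
\]
As $N\to\infty$, the last term tends to $C\,\E[\zeta(We^{\lambda u})-\zeta(We^{\lambda(u-a)})]$. Letting $u\to\infty$ and then $a\to\infty$ gives $\lim_u\limsup_Ny/N=0$.

In the same iterated limit, $\P[W>0,\ |1-Z_N(t_1)/N-\kappa|>\eps/2]\to0$ by Theorem~\ref{thm:curve}. If $|1-Z_N(t_1)/N-\kappa|\le\eps/2$, then $\tau<\infty$ requires $\eps N/2$ further infections, which has probability at most $2y/(\eps N)$. Hence $\P[W>0,\ |Z_N(\infty)/N-z(\infty)|>\eps]\to0$ as $N\to\infty$. On $\{W=0\}$ we have $Z(\infty)<\infty$ by Theorem~\ref{thm:LLN}, a case already treated. This proves the convergence of the final size. Uniform convergence on $[0,\infty)$ follows from \eqref{eq:curve} and monotonicity.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Finite-distance tracing with recovery}

Let each active individual infect at rate $B$, be confirmed at rate $\theta>0$, and recover unnoticed at rate $\eta\ge0$. Let each link be forgotten at rate $\gamma>0$. A confirmation isolates everyone who is joined to the confirmed case by a path of at most $k\ge1$ remembered links between active individuals. The GFI process of \cite{BGY} is the case $\eta=0$, $k=\infty$.

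For finite $k$, take $\Lambda=\{0,\dots,k\}$, and let $L$ be the first of the confirmation and recovery ages. Put $A=(0,L]\times\Lambda$, with $d=(L,k)$ if confirmation comes first and $d=\partial$ otherwise. Let $\beta(s,y)=B\one\{s\le L\wedge|y|\}$ and $\psi(Y)=Y$. The maps $f$ and $g$ send $(a,\ell)$ to $(a,\ell-1)$ if $\ell\ge1$ and the link is remembered at age $a$, and to $\partial$ otherwise. For $k=\infty$ one uses a single label. We may give $f$ and $g$ independent clocks, because only the notification from the first identified endpoint can have an effect; this remark is also made in \cite{ZB}. Then $q(a,\ell)\ge1-e^{-\gamma a}>0$, and (H1)--(H3) hold. All four theorems apply.

For finite $k$, equations \eqref{eq:back} and \eqref{eq:mu} reduce to differential equations. Let $u(a)$ be the probability that a free individual is active at age $a$, and $\theta_\ell(a)$ its rate of identification with label $\ell$. Then $\theta_k=\theta$, and \eqref{eq:back} reads $\theta_{\ell-1}(a)=B\int_0^ae^{-\gamma s}\theta_\ell(s)u(s)\,\d s$. Therefore $\theta_{k-j}=\theta y^j/j!$, where
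\[
y'=Be^{-\gamma a}u,\qquad u'=-\Big(\eta+\theta\sum_{j=0}^k\frac{y^j}{j!}\Big)u,\qquad y(0)=0,\quad u(0)=1 .
\]

\begin{corollary}
For $\alpha\ge0$, we have $\rho(\alpha)=1$ if and only if there are functions $\pi_0,\dots,\pi_{k-1}\ge0$ such that $P(a)=1-\sum_\ell\int_0^a\pi_\ell$ is nonnegative and, with $\pi_k=0$,
\begin{gather*}
\pi_{\ell-1}(a)=Be^{-\gamma a}\int_a^\infty e^{-\alpha(t-a)}u(t)\big(P(t)\theta_\ell(t)+\pi_\ell(t)\big)\,\d t\qquad(1\le\ell\le k),\\
B\int_0^\infty e^{-\alpha a}u(a)P(a)\,\d a=1 .
\end{gather*}
The model is critical exactly when this holds for $\alpha=0$. Survival is possible exactly when it holds for some $\alpha>0$, and then $\alpha=\lambda$.
\end{corollary}

\begin{proof}
Let $\pi$ have densities $\pi_\ell$ and mass $P(\infty)$ at $\partial$. An individual whose type has law $\pi$ is active at age $t$ with probability $u(t)P(t)$. It is identified with label $\ell$ with density $u(P\theta_\ell+\pi_\ell)$. So the system says exactly that $\pi K_\alpha=\pi$. If $\rho(\alpha)=1$, Proposition~\ref{prop:PF} provides a solution. Conversely, $K_0(\partial,\cdot)$ has a positive density for each label $\ell<k$, so any solution $\pi$ is carried by $\Sg_0$. Then $\pi K_\alpha^n\one=1$ for all $n$, which gives $\rho(\alpha)\ge1$. Pairing $\pi$ with the right eigenfunction $\phi$ gives $\rho(\alpha)=1$, since $\pi\phi\ge\pi(\{\partial\})\phi(\partial)>0$.
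\end{proof}

\subsection{Delays and heterogeneity}

Let $f(y)$ and $g(y)$ equal $y$ shifted by a random delay with probability $p<1$, and $\partial$ otherwise. With age-dependent rates, this gives the recursive model of \cite{MKo}. The one-step model is obtained with two labels. Our assumptions hold when the contact rate is bounded and the age of spontaneous removal has an exponential moment. The ratios $K_0^{n+1}\one(\partial)/K_0^n\one(\partial)$ correspond to the generation-wise reproduction numbers of \cite{MKo}. Theorem~\ref{thm:threshold} shows that the limit of their geometric means is the exact threshold parameter, for every $p<1$ and every delay distribution.

Latent periods and individual variation in infectivity enter through the law of $\beta$. Asymptomatic cases have $d=\partial$. Imperfect tests and refusals enter through $A$, and a reporting delay shared by all contacts of a case enters through $\psi$.

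\subsection{Failure of monotonicity}\label{sec:nonmono}

Use one label, $L=3$ and $A=(0,3]\times\Lambda$. Trace backward only and instantly, so $f\equiv\partial$ and $g(y)=y$. With probability $9/10$, an individual infects nobody, is detected at age $1$ and reports at once. Otherwise it has $d=\partial$ and never reports. In the latter case, until it is identified, it infects at rate $5$ at ages in $(0,1]$ and at rate $200$ at ages in $(2,3]$.

All types equal $\partial$, so $R(\kappa)$ is the mean number of infectees of the root. An individual of the second kind transmits during $(2,3]$ exactly when none of its early infectees is of the first kind. Hence
\[
R(\kappa)=\frac\kappa{10}\big(5+200e^{-9\kappa/2}\big),\qquad R(1)\approx0.72,\qquad R(1/2)\approx1.30 .
\]
By Theorem~\ref{thm:threshold}, this epidemic dies out a.s., but it survives with positive probability once all infection rates are halved. This goes beyond the effect found in \cite{BGY}, where a higher infection rate can lower the exponent only within the subcritical phase.

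\section{Further discussions}\label{sec:disc}

Theorem~\ref{thm:final} leaves the final size open when $R(\kappa_\infty)=1$. Since $R(\kappa)$ may exceed $1$ just below $\kappa_\infty$, we do not know how to exclude a late second wave in that case. Theorem~\ref{thm:curve} is not affected.

The model has some limits. Tracing follows only the links which transmitted the infection, and each individual reports at most once; Lemma~\ref{lem:cut} depends on both. Assumption (H2) excludes recovered individuals who relay notifications forever. The model of \cite{ZB} has this feature, so Theorem~\ref{thm:final} is an analogue of the conjecture made there and does not contain it. Simultaneous infections, as in \cite{GSZ}, are not included either.

\appendix
\section{Moments of the cluster weight}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
The variable $H_w$ is a function of the lives and Poisson processes in the subtree of $w$. This gives the independence and the equality in law.

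For an integer $j\ge1$, let $\mathcal D_j$ be the set of $v\ne\varnothing$ such that $b_{v'}\le j<b_{v'}+L_{v'}+1$ for $v'=v$ and for all ancestors $v'\ne\varnothing$ of $v$. Put $\Xi_j=\sum_{v\in\mathcal D_j}(1+L_v)$, which is independent of $L_\varnothing$. For $t\in[j-1,j)$ we have $\CC_\varnothing(t)\subset\{\varnothing\}\cup\mathcal D_j$. Hence
\begin{equation}\label{eq:Hsum}
H\le1+L_\varnothing+\sum_{j\ge1}\one\{L_\varnothing>j-1\}\,\Xi_j .
\end{equation}

Consider a member of $\{\varnothing\}\cup\mathcal D_j$ whose age at time $j$ is $a$. The ages $a'$ and closing ages $l$ of its children in $\mathcal D_j$ form a Poisson process of intensity
\[
B\,\one\{a'<a,\ a'<l+1\}\,\d a'\,\P[L\in\d l].
\]
Measure time by $B\int_a^j\P[L+1>a']\,\d a'$. Then $\{\varnothing\}\cup\mathcal D_j$ is a Yule process of rate one, run for a time at most $B(1+\E[L])$. Its size $n_j$ is thus geometric, with all moments bounded uniformly in $j$.

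For $p\ge1$, the same description gives
\[
\E\Big[\sum_{v\in\mathcal D_j}(1+L_v)^{2p}\Big]\le B\,\E[n_j]\,\E[(1+L)^{2p+1}].
\]
By convexity,
\[
\Xi_j^p\le n_j^{p-1}\sum_{v\in\mathcal D_j}(1+L_v)^p\le n_j^{2p-1}+\sum_{v\in\mathcal D_j}(1+L_v)^{2p}.
\]
So $\sup_j\|\Xi_j\|_{L^p}<\infty$. By (H2), $\sum_j\P[L>j-1]^{1/p}<\infty$. Minkowski's inequality in \eqref{eq:Hsum} finishes the proof.
\end{proof}

\end{document}
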